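\documentclass[amsmath,amssymb,aps]{revtex4}

\begin{document}

\title{Caustics and image multiplicity for the $C$-metric with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all caustics of an accelerating black hole with cosmological constant $\Lambda\geq 0$ and count the images of a point source. The results hold for every mass $M$ and acceleration $\alpha$ with $0<2\alpha M<1$, and for observers and sources anywhere off the axis in the static region. The rays joining a source to an observer are in one-to-one correspondence with the geodesics joining two points of a surface of revolution. Hence, the caustics are cones which depend neither on $\Lambda$ nor on the radial position of the observer. We prove that the first caustic has exactly one cusp and that every caustic of even order has exactly two. A caustic of odd order $n\geq 3$ has no cusp if $n\leq n_*$ and exactly two if $n>n_*$. The threshold is the root of an explicit monotone function, and $n_*\sim 16/(45\pi\alpha M\sin\vartheta_O)$ as $\alpha M\to0$ for an observer at polar angle $\vartheta_O$. No singularity other than folds and ordinary cusps occurs. We also show that the number of images of order $n$ is $\nu n$ up to an explicit bounded error, and we compute $\nu>0$. In particular, the rays on the photon cone produce a vanishing fraction of the images, even when source and observer lie on that cone.
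\end{abstract}

\maketitle

\section{Introduction}
A black hole of mass $M$ pulled by a cosmic string through a de Sitter universe is described by the $C$-metric with cosmological constant \cite{GP}. With $c=G_N=1$ and $a=2\alpha M$, where $\alpha$ is the acceleration parameter, the metric reads
\begin{equation}\label{metric}
\mathbf{g}=\frac{1}{(1+\alpha r\cos\vartheta)^2}\left[-f\,dt^2+\frac{dr^2}{f}+\frac{r^2d\vartheta^2}{1+a\cos\vartheta}+r^2(1+a\cos\vartheta)\sin^2\vartheta\,d\varphi^2\right]
\end{equation}
with
\begin{equation}
f(r)=\left(1-\frac{2M}{r}\right)(1-\alpha^2r^2)-\frac{\Lambda}{3}r^2 .
\end{equation}
We assume that $0<a<1$, and that $\Lambda\geq0$ is small enough for a static region $r_H<r<r_h$ to exist between the event horizon and the outer horizon. The angle $\varphi$ has period $2\pi k$ with $k=1/(1+a)$. The half-axis $\vartheta=0$ is then regular, while $\vartheta=\pi$ carries the string, at which we let a light ray terminate. The constants
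\begin{equation}\label{const}
\tau=\sqrt{1+3a^2},\qquad x_c=\frac{a}{1+\tau},\qquad j_c^2=(1-x_c^2)(1+ax_c)=\frac{2(\tau+2)^2}{9(\tau+1)}
\end{equation}
will be used throughout. The photon surface lies at $r_c=6M/(1+\tau)$ and the photon cone at $\cos\vartheta=x_c$.

Batic, Nowakowski and Kittaneh \cite{BNK} computed the weak and strong deflection angles for (\ref{metric}), extending the treatment of $\Lambda=0$ in \cite{ABN}. Both papers require the ray and the observer to lie on the photon cone. Here we drop this restriction and answer two questions which involve all rays at once: what the caustics look like, and how many images a source has.

Regarding general null geodesics, Gibbons and Warnick \cite{GW} pointed out that (\ref{metric}) is conformal to a product of two surfaces and that the projective structure of its optical metric does not depend on $\Lambda$. The geodesics were integrated in terms of elliptic functions by Frost and Perlick \cite{FP} for $\Lambda=0$ and by Lim \cite{Lim} for $\Lambda\neq0$. The works closest to ours are \cite{FP} and its extension to non-zero charge and $\Lambda$ by Frost \cite{Frost}. They give an exact lens map and plot it for selected parameters, and critical curves are identified in the plots of \cite{FP}. Lensing at small acceleration was also studied in \cite{AJM}. To our knowledge, neither a classification of the caustics nor a count of the images has been given, even for $\Lambda=0$.

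Concerning other lenses, the caustics of the Schwarzschild metric degenerate to radial lines \cite{Perlick}. Those of the Kerr metric are tubes with four cusps, as was found perturbatively \cite{BDSS,SD} and numerically \cite{RB,Bozza08}. At high order they wind around the black hole and generate additional images \cite{Bozza10}; see \cite{Zhu} for recent work on equatorial sources. The Riemannian counterpart of our problem is Jacobi's statement that the first conjugate locus of a generic point of an ellipsoid has four cusps, proved by Itoh and Kiyohara \cite{IK}. The higher conjugate loci of the ellipsoid have been explored experimentally, see the discussion in \cite{BT}. For (\ref{metric}) we determine the number of cusps at every order without any approximation. It is never four, and at odd orders it undergoes exactly one transition.

The paper is organized as follows. In Section II, we reduce the lens problem to a geodesic problem on a surface. In Section III, we prove three inequalities for the length of these geodesics, on which everything else rests. In Section IV, we classify the caustics. In Section V, we locate and count the images and compare with \cite{BNK}.

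\section{Geodesic equations and reduction of the lens problem}
In the variables $u=1/r$ and $x=\cos\vartheta$ the metric becomes
\begin{equation}\label{product}
\mathbf{g}=\frac{1}{(u+\alpha x)^2}\left[-V dt^2+\frac{du^2}{V}+\mathbf{h}\right],\qquad \mathbf{h}=\frac{dx^2}{G}+G\,d\varphi^2,
\end{equation}
where
\begin{equation}
V(u)=(1-2Mu)(u^2-\alpha^2)-\frac{\Lambda}{3},\qquad G(x)=(1-x^2)(1+ax).
\end{equation}
Let $\Sigma$ be the surface with metric $\mathbf h$. Its Gaussian curvature is $K=-G''/2=1+3ax$. Light rays and their conjugate points are conformally invariant, so we may work with the product metric in the square bracket. A ray which is not radial then projects onto a geodesic of $\Sigma$. We trace it back in time from the observer and use the arc length $s$ of the projection as parameter. With a dot for $d/ds$, the equations of motion are
\begin{eqnarray}
&&\ddot u=-\frac{1}{2}V'(u),\qquad \dot u^2+V=\frac{1}{b^2},\qquad \dot t=-\frac{1}{bV},\label{radial}\\
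&&\ddot x=\frac{1}{2}G'(x),\qquad \dot x^2=G-j^2,\qquad \dot\varphi=\frac{j}{G},\label{angular}
\end{eqnarray}
with constants $b>0$ and $j$. The observer sits at $u=u_O$ and at the point $O=(x_O,0)$ of $\Sigma$, where $|x_O|<1$. We denote by $\gamma(s,\chi)$ the geodesic which leaves $O$ with
\begin{equation}\label{chi}
p:=\dot x(0)=p_0\cos\chi,\qquad j=p_0\sin\chi,\qquad p_0=\sqrt{G(x_O)} .
\end{equation}
On the sky of a static observer, $\chi$ is the position angle around the black hole. The angular distance $\Theta$ from the direction of the black hole satisfies
\begin{equation}\label{Theta}
\cot\Theta=\frac{\dot u(0)}{\sqrt{V(u_O)}},\qquad \sin\Theta=b\sqrt{V(u_O)} .
\end{equation}

The term of $V$ linear in $u$ can be removed by a shift of $u$, as in the conformal relation between the Mannheim-Kazanas and Schwarzschild-de Sitter metrics \cite{Schmidt}. Indeed, setting
\begin{equation}\label{w}
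w=\frac{2M}{\tau}(u+\alpha x_c),\qquad \psi=\sqrt{\tau}\,s,
\end{equation}
we find
\begin{equation}\label{binet}
V=\frac{\tau^3}{4M^2}(w^2-w^3)-\alpha^2j_c^2-\frac{\Lambda}{3},\qquad w_{\psi\psi}=-w+\frac{3}{2}w^2 ,
\end{equation}
where subscripts denote derivatives. The second equation is the orbit equation of the Schwarzschild metric, in which $w=2M/r$ and $\psi$ is the swept angle. The first one shows that the static region is a subinterval of $0<w<1$ containing $w=2/3$.

Fix $w_O$ and $w_S$ in the static region and any $\psi_1>0$, and consider (\ref{binet}) with $w(0)=w_O$ and $w(\psi_1)=w_S$.
\begin{enumerate}
\item
A solution exists and stays in the static region. We use the theorem on lower and upper solutions \cite{DH}: if $F$ is continuous and $F(0)\leq0\leq F(1)$, then $w_{\psi\psi}=F(w)$ has a solution with values in $[0,1]$ for any boundary values in $[0,1]$. In our case $F(0)=0$ and $F(1)=1/2$. The solution cannot touch $0$, because it would then vanish identically. By (\ref{binet}), an interior maximum has $w\leq2/3$ and an interior minimum has $w\geq 2/3$. Hence, $w$ stays in the smallest interval containing $w_O$, $w_S$ and $2/3$.
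\item
The solution is unique. If $w$ and $\widetilde w$ are distinct positive solutions, their difference $\delta=\widetilde w-w$ satisfies the Sturm identity
\begin{equation}\label{sturm}
(w\delta_\psi-\delta w_\psi)_\psi=\frac{3}{2}w\widetilde w\,\delta .
\end{equation}
Integrate between two consecutive zeros of $\delta$, between which we may assume $\delta>0$. The left-hand side gives a non-positive number and the right-hand side a positive one, which is impossible.
\item
There is no radial focusing. A solution $\delta$ of the linearized equation satisfies (\ref{sturm}) with $\widetilde w=w$, so it cannot vanish twice unless it is trivial. Therefore, $\partial u(s)/\partial\dot u(0)\neq0$ for all $s>0$.
\end{enumerate}
Every such solution defines a light ray through (\ref{radial}). Taking for $\psi_1/\sqrt\tau$ the length of a given geodesic of $\Sigma$, we arrive at the following statement.

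\medskip
\noindent{\bf Theorem 1.} {\it Let a static source be located at any radius in the static region and at the point $(x_S,\varphi_S)$ of $\Sigma$. Projection onto $\Sigma$ is a bijection from the non-radial light rays joining the source to the observation event onto the geodesics of positive length joining $O$ to $(x_S,\varphi_S)$.}

\section{Analysis of the polar motion}
We write the equation for $x$ as that of a cubic oscillator,
\begin{equation}\label{osc}
\dot x^2=v^2:=\varepsilon-U(x),\qquad \varepsilon=j_c^2-j^2,\qquad U=j_c^2-G=\tau q^2+aq^3,\qquad q=x-x_c,
\end{equation}
with $v\geq0$. The potential $U$ has a local minimum $0$ at $x_c$ and a local maximum $\varepsilon_*=4\tau^3/(27a^2)$ to the left of it. Since $G$ has three distinct real roots, $j_c^2<\varepsilon_*$. The results of this section hold for all $\varepsilon<\varepsilon_*$, and thus up to and including $j=0$.

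The period $T$ of such an oscillator is classical, but we recall its computation. Put $\omega=q\sqrt{\tau+aq}$. By Lagrange inversion, the coefficient of $\omega^{2i}$ in $dq/d\omega$ is $(i+\frac12)_{2i}\,a^{2i}\tau^{-3i-1/2}/(2i)!$, where $(\cdot)_i$ is the Pochhammer symbol, and the series converges for $\omega^2<\varepsilon_*$. The substitution $\omega=\sqrt\varepsilon\sin\beta$ in $T=\oint dq/v$ gives
\begin{equation}\label{T}
T(\varepsilon)=\frac{2\pi}{\sqrt\tau}\sum_{i=0}^\infty\frac{(1/6)_i(5/6)_i}{(i!)^2}\left(\frac{\varepsilon}{\varepsilon_*}\right)^i=\frac{2\pi}{\sqrt\tau}\left[1+\frac{15a^2\varepsilon}{16\tau^3}+\cdots\right].
\end{equation}
In particular, all derivatives of $T$ are positive on $[0,\varepsilon_*)$.

For $0<\lambda<\varepsilon_*$, let $\xi_0(\lambda)<\xi_-(\lambda)<\xi_+(\lambda)$ be the roots of $U(x)=\lambda$. The root $\xi_0$ extends to all $\lambda\leq0$. The sum of the three roots does not depend on $\lambda$, and therefore
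\begin{equation}\label{roots}
\xi_0'>0,\qquad \xi_+'>0,\qquad -\xi_-'=\xi_0'+\xi_+' .
\end{equation}
Fix $x_1,x_2\in(-1,1)$, let $\varepsilon>\lambda_m:=\max\{U(x_1),U(x_2)\}$, and define
\begin{equation}
I(x,\varepsilon)=\int_x^{\xi_+(\varepsilon)}\frac{dx'}{v},\qquad J(\varepsilon)=I(x_1,\varepsilon)+I(x_2,\varepsilon).
\end{equation}
Consider the motion which leaves $x_1$ with a velocity of sign $\eta=\pm1$ and reaches $x_2$ after exactly $n\geq1$ turning points. Its duration, which is the length of the corresponding geodesic, is
\begin{equation}\label{L}
L(\varepsilon)=\begin{cases}
mT+\eta\displaystyle\int_{x_1}^{x_2}\frac{dx}{v}, & n=2m,\\[2mm]
mT+J, & n=2m+1,\ \eta=+1,\\
(m+1)T-J, & n=2m+1,\ \eta=-1 .
\end{cases}
\end{equation}
We need to control three derivatives of $L$ at fixed $x_1$ and $x_2$. The difficulty is that the upper limit in $I$ is a singularity which moves with $\varepsilon$. It can be removed by means of the following case of Abel's theorem,
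\begin{equation}\label{abel}
I(\xi_+(\lambda),\varepsilon)+I(\xi_-(\lambda),\varepsilon)=\int_{-\infty}^{\xi_0(\lambda)}\frac{dx}{v},\qquad 0\leq\lambda\leq\varepsilon .
\end{equation}
To prove it, note that by (\ref{roots}) both sides have the $\lambda$-derivative $\xi_0'/\sqrt{\varepsilon-\lambda}$. They also agree at $\lambda=\varepsilon$, because the substitution $(\xi_+-x)(\xi_+-\widetilde x)=(\xi_+-\xi_-)(\xi_+-\xi_0)$ maps $(\xi_-,\xi_+)$ onto $(-\infty,\xi_0)$ and preserves $|dx|/v$.

At $\lambda=0$, the left-hand side of (\ref{abel}) is $2I(x_c,\varepsilon)$. Hence, taking $\lambda=U(x)$ as integration variable,
\begin{equation}\label{J}
J(\varepsilon)=\int_{-\infty}^{\xi_0(0)}\frac{dx}{v}+\int_{x_1}^{x_c}\frac{dx}{v}+\int_{x_2}^{x_c}\frac{dx}{v}=\int_{-\infty}^{\lambda_m}\frac{\mu(\lambda)\,d\lambda}{\sqrt{\varepsilon-\lambda}},
\end{equation}
where the density $\mu$ does not depend on $\varepsilon$. For $\lambda<0$, it equals $\xi_0'>0$. For $\lambda>0$, it is a sum of two terms supported on $(0,U(x_i))$, $i=1,2$. By (\ref{roots}), the $i$-th term is $\xi_0'+\xi_+'$ if $x_i<x_c$ and $-\xi_+'$ if $x_i>x_c$. There are three possibilities.
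\begin{enumerate}
\item
If $x_1,x_2\leq x_c$, then $\mu\geq0$ everywhere. We set $\lambda_*=\lambda_m$.
\item
If $x_1,x_2\geq x_c$, then $\mu\leq0$ for $\lambda>0$. We set $\lambda_*=0$.
\item
If the points lie on opposite sides of $x_c$, say $x_1<x_c<x_2$, then $\mu\geq\xi_0'>0$ for $\lambda<U(x_1)$ and $\mu\leq0$ for $\lambda>U(x_1)$. We set $\lambda_*=U(x_1)$.
\end{enumerate}
In every case $\lambda_*<\varepsilon$ and $(\lambda_*-\lambda)\mu(\lambda)\geq0$, with strict inequality for $\lambda<0$. We exploit this single change of sign as in the theory of variation diminishing transforms \cite{Karlin}. Since the $\varepsilon$-derivative of $(\varepsilon-\lambda_*)/(\varepsilon-\lambda)$ is $(\lambda_*-\lambda)/(\varepsilon-\lambda)^2$, differentiation under the integral in (\ref{J}) yields
\begin{eqnarray}
\frac{d}{d\varepsilon}\left[(\varepsilon-\lambda_*)^{3/2}J_\varepsilon\right]&=&-\frac34(\varepsilon-\lambda_*)^{1/2}\int_{-\infty}^{\lambda_m}\frac{(\lambda_*-\lambda)\mu\,d\lambda}{(\varepsilon-\lambda)^{5/2}}<0,\label{in1}\\
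\frac{d}{d\varepsilon}\left[(\varepsilon-\lambda_*)^{5/2}J_{\varepsilon\varepsilon}\right]&=&\frac{15}{8}(\varepsilon-\lambda_*)^{3/2}\int_{-\infty}^{\lambda_m}\frac{(\lambda_*-\lambda)\mu\,d\lambda}{(\varepsilon-\lambda)^{7/2}}>0.\label{in2}
\end{eqnarray}
Together with the positivity of the derivatives of $T$, this gives three implications.
\begin{enumerate}
\item[(A)]
{\it If $n$ is even, or if $n$ is odd and $\eta=-1$, then $L_\varepsilon=0$ implies $L_{\varepsilon\varepsilon}>0$.} For even $n$, we read off from (\ref{L}) that $L_{\varepsilon\varepsilon}>0$ when $\eta(x_2-x_1)\geq0$ and that $L_\varepsilon>0$ otherwise. For odd $n$, the function $(\varepsilon-\lambda_*)^{3/2}L_\varepsilon$ has a positive derivative by (\ref{in1}).
\item[(B)]
{\it If $n=1$ and $\eta=+1$, then $L_\varepsilon=0$ implies $L_{\varepsilon\varepsilon}<0$.} This is (\ref{in1}) with $L=J$.
\item[(C)]
{\it If $n$ is odd and $\eta=+1$, then $L_{\varepsilon\varepsilon}=0$ implies $L_{\varepsilon\varepsilon\varepsilon}>0$.} Indeed, $(\varepsilon-\lambda_*)^{5/2}L_{\varepsilon\varepsilon}$ has a positive derivative by (\ref{in2}).
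\end{enumerate}
In case (A), $L_\varepsilon$ has at most one zero. In case (C), $L_\varepsilon$ is either strictly monotone, or first strictly decreasing and then strictly increasing. We conclude that
\begin{enumerate}
\item[(D)]
{\it for every $n\geq1$ and $\eta=\pm1$, the function $L_\varepsilon$ has at most two zeros, and the set on which it is negative is an interval, possibly empty.}
\end{enumerate}

\section{Jacobi fields and caustics}
By Section II, we may label the points on the non-radial generators of the past light cone by $(u,s,\chi)$ instead of $(\dot u(0),s,\chi)$, and $u$ then ranges over the whole static region. In these coordinates the spatial position is $(u,\gamma(s,\chi))$. The timelike vector $\partial_t$ is never tangent to a light cone. Hence, the conjugate points are the critical points of this map, that is, the critical points of $\gamma$. Radial rays have no conjugate points, since their transverse Jacobi fields in the product metric are linear in the affine parameter.

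Let $x(s,p)$ solve the first equation in (\ref{angular}) with $x(0)=x_O$ and $\dot x(0)=p$, so that $\varepsilon=U(x_O)+p^2$. The function $y=\partial x/\partial p$ satisfies
\begin{equation}\label{jacobi}
\ddot y+Ky=0,\qquad y(0)=0,\qquad \dot y(0)=1 .
\end{equation}
This is the Jacobi equation of $\Sigma$, so $\partial_\chi\gamma$ is $y$ times a unit normal to $\dot\gamma$, and $y$ is the Jacobian of $\gamma$. Let $R_n(p)$ be the $n$-th positive zero of $y$. It is simple and therefore analytic in $p$. The caustic of order $n$ is the cone $(r_H,r_h)\times c_n$, where
\begin{equation}\label{cn}
c_n(\chi)=\gamma(R_n,\chi),\qquad \frac{dc_n}{d\chi}=\frac{dR_n}{d\chi}\,\dot\gamma=-p_0\sin\chi\,R_n'(p)\,\dot\gamma .
\end{equation}
The kernel of $d\gamma$ at a critical point is spanned by $\partial_\chi$. According to Whitney's criterion \cite{Whitney}, the point is a fold if $y_\chi\neq0$, and an ordinary cusp if $y_\chi=0\neq y_{\chi\chi}$. Equivalently, it is a fold if $dR_n/d\chi\neq0$, and an ordinary cusp if $R_n$ has a non-degenerate critical point as a function of $\chi$.

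Suppose first that $p\neq0$. The function $\dot x$ solves the differential equation in (\ref{jacobi}), and the Wronskian is $\dot y\dot x-y\ddot x=p$. By Sturm's separation theorem, there are exactly $n$ turning points in $(0,R_n)$, and $\dot x(R_n)\neq0$. Take $x_1=x_O$, $x_2=x(R_n,p)$ and $\eta=\mathrm{sign}\,p$ in (\ref{L}). Differentiating the identity $x(L,p)=x_2$ twice with respect to $p$ at fixed $x_2$, and using $y(R_n)=0$, we get $L_\varepsilon=0$ and $y_p=-4p^2\dot xL_{\varepsilon\varepsilon}$ at the conjugate point. There we also have $R_n'=-y_p/\dot y$ and $\dot y\dot x=p$. Hence,
\begin{equation}\label{R1}
L_\varepsilon=0,\qquad R_n'(p)=4p\,\dot x(R_n)^2L_{\varepsilon\varepsilon}.
\end{equation}
At a zero of $R_n'$ the end point $x(R_n(p),p)$ is stationary in $p$, and one more differentiation gives
\begin{equation}\label{R2}
R_n''(p)=8p^2\,\dot x(R_n)^2L_{\varepsilon\varepsilon\varepsilon}.
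\end{equation}

To cover $p=0$ as well, we note that $z=y_p$ solves $\ddot z+Kz=-3ay^2$ with vanishing initial data. Multiplying by $y$ and integrating, we obtain for every $p$
\begin{equation}\label{R3}
R_n'(p)=-\frac{3a}{\dot y(R_n)^2}\int_0^{R_n}y^3\,ds .
\end{equation}
For $p=0$, we have $y=\dot x/\ddot x(0)$ if $x_O\neq x_c$, and $y=\sin(\sqrt\tau s)/\sqrt\tau$ if $x_O=x_c$. In both cases $y$ is odd, has period $T$ and is positive on $(0,T/2)$. Thus $R_n(0)=nT/2$, and $R_n'(0)$ vanishes for even $n$ and is negative for odd $n$.

\subsection{Caustics of even order}
Let $n=2m$. By (A) and (\ref{R1}), $R_n'(p)$ has the sign of $p$, so $p=0$ is the only critical point. To see that it is non-degenerate, we differentiate the identities $x(mT,p)=x_O$ and $\dot x(mT,p)=p$ with respect to $p$. This gives $y(mT)=-np^2T_\varepsilon$ and $\dot y(mT)=1-npT_\varepsilon\ddot x(0)$. Hence, for fixed $n$ and small $pT_\varepsilon$,
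\begin{equation}\label{Reven}
R_n=\frac n2T+np^2T_\varepsilon\left[1+\mathcal O(pT_\varepsilon)\right].
\end{equation}
Since $\varepsilon=U(x_O)+p^2$, it follows that $R_n''(0)=3nT_\varepsilon>0$.

\subsection{Caustics of odd order}
Let $n=2m+1$. By (A), (\ref{R1}) and (\ref{R3}), we have $R_n'<0$ for $p\leq0$. If $n=1$, then (B) shows that $R_1'<0$ for $p>0$ as well. If $n\geq3$, then (C) and (\ref{R2}) show that $R_n''>0$ at every zero of $R_n'$. Hence, there is at most one zero, it is non-degenerate, and it occurs in $(0,p_0)$ if and only if $R_n'(p_0)>0$.

It remains to decide for which $n$ this happens. At $p=p_0$ we have $\varepsilon=j_c^2$ and $v^2=G$. With all $\varepsilon$-derivatives evaluated there, put $X(x)=I_\varepsilon$ and $Y(x)=I_{\varepsilon\varepsilon}$. From $I_x=-1/v$ we get
\begin{equation}
X'=\frac{1}{2G^{3/2}},\qquad Y'=-\frac{3}{4G^{5/2}} .
\end{equation}
In particular, $X$ is an increasing diffeomorphism of $(-1,1)$ onto $\mathbb R$. For real $m\geq0$ we can therefore define $\zeta(m)$ and $D(m)$ by
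\begin{equation}\label{D}
mT_\varepsilon+X(x_O)+X(\zeta(m))=0,\qquad D(m)=mT_{\varepsilon\varepsilon}+Y(x_O)+Y(\zeta(m)).
\end{equation}
For integer $m$, the first equation is $L_\varepsilon=0$. By (\ref{R1}), $\zeta(m)$ is then the value of $x$ at the conjugate point, and $R_n'(p_0)=4p_0G(\zeta(m))D(m)$. In particular, $D(0)<0$. Moreover,
\begin{equation}\label{Dprime}
D'(m)=T_{\varepsilon\varepsilon}+\frac{3T_\varepsilon}{2G(\zeta(m))}\geq\frac{3T_\varepsilon}{2j_c^2}>0 .
\end{equation}
Thus $D$ has exactly one zero $m_*>0$, and $R_n'(p_0)>0$ if and only if $n>n_*:=2m_*+1$.

Finally, we consider the two meridional rays. The ray $\chi=\pi$ hits the string at its first turning point, before any conjugate point. The ray $\chi=0$ crosses the regular pole and hits the string at its second turning point, so it contributes to $c_1$ only. There $dR_1/d\chi=0$ and $d^2R_1/d\chi^2=-p_0R_1'(p_0)>0$, which is an ordinary cusp. Collecting all cases, we have proved the main result.

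\medskip
\noindent{\bf Theorem 2.} {\it For every $0<a<1$ and every observer off the axis, the caustic of order $n$ is the cone over the curve $c_n\subset\Sigma$, which depends only on $a$ and $\vartheta_O$.
\begin{enumerate}
\item
The curve $c_1$ is a single arc, $-\pi<\chi<\pi$. It has exactly one cusp, at $\chi=0$.
\item
For even $n$, the curve $c_n$ consists of two mirror-symmetric arcs, $0<\pm\chi<\pi$. Each has exactly one cusp, at $\chi=\pm\pi/2$, which lies on the parallel $\vartheta=\vartheta_O$.
\item
For odd $n\geq3$, the curve $c_n$ also consists of two mirror-symmetric arcs. They have no cusp if $n\leq n_*$. If $n>n_*$, each has exactly one cusp, with $0<|\chi|<\pi/2$.
\end{enumerate}
All these cusps are ordinary, and all other conjugate points are folds.}

\subsection{The case of small acceleration}
Let $a\to0$ at fixed $\vartheta_O$ and $n$. The function $R_n(p)$ is analytic in $(a,p)$, and for $a=0$ we have $y=\sin s$. By (\ref{T}), $T_\varepsilon=15\pi a^2/8+\mathcal O(a^4)$ and $T_{\varepsilon\varepsilon}=\mathcal O(a^4)$. Equations (\ref{R3}) and (\ref{Reven}) give
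\begin{equation}
R_n'=-4a+\mathcal O(a^2)\quad(n\ \mbox{odd}),\qquad R_n'=\frac{45\pi}{8}na^2p+\mathcal O(a^4)\quad(n\ \mbox{even}).
\end{equation}
At the conjugate point, $\dot x=(-1)^n\sin\vartheta_O\cos\chi+\mathcal O(a)$ and $\dot\varphi=\sin\chi/\sin\vartheta_O+\mathcal O(a)$. Integrating (\ref{cn}), we find that the arc $0<\chi<\pi$ is, up to a translation,
\begin{equation}\label{shapes}
(\delta\vartheta,\ \sin\vartheta_O\,\delta\varphi)=\begin{cases}
a\sin\vartheta_O\,(1-\cos2\chi,\ 2\chi-\sin2\chi)+\mathcal O(a^2), & n\ \mbox{odd},\\[1mm]
-\dfrac{15\pi}{8}na^2\sin^2\vartheta_O\,(\cos^3\chi,\ \sin^3\chi)+\mathcal O(a^3), & n\ \mbox{even}.
\end{cases}
\end{equation}
Thus an odd arc is an arch of a cycloid, of size linear in the acceleration, whereas an even arc is half an astroid, of quadratic size.

The threshold follows from (\ref{D}). For $a=0$, the function $X=x/(2\sqrt{1-x^2})$ is odd. Hence, $\zeta(m)=-x_O+\mathcal O(a)$ uniformly for $0\leq m\leq C/a$, where $C$ is any fixed constant. On this range, (\ref{Dprime}) gives $D'=45\pi a^2/(16\sin^2\vartheta_O)+\mathcal O(a^3)$, while $R_1'=-4a+\mathcal O(a^2)$ gives $D(0)=-a/\sin^3\vartheta_O+\mathcal O(a^2)$. Therefore,
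\begin{equation}\label{nstar}
n_*=\frac{32}{45\pi a\sin\vartheta_O}+\mathcal O(1)=\frac{16}{45\pi\alpha M\sin\vartheta_O}+\mathcal O(1).
\end{equation}

\section{Gravitational lensing}
By Theorem 1, an image is specified by a geodesic of $\Sigma$. Its initial direction $\chi$ is the position angle of the image, and its length $L$ determines $\Theta$. In particular, if the ray passes through a point of closest approach $r_0$, with corresponding value $w_0$ of $w$, then (\ref{binet}) gives
\begin{equation}\label{lens}
\sqrt\tau\,L=\left(\int_{w_O}^{w_0}+\int_{w_S}^{w_0}\right)\frac{dw}{\sqrt{w_0^2-w_0^3-w^2+w^3}} .
\end{equation}
This is the radial integral of \cite{FP,Frost} in the variables (\ref{w}). The right-hand side is exactly the angle swept by a Schwarzschild ray. Hence, any weak or strong deflection expansion for the Schwarzschild metric carries over to all rays of (\ref{metric}).

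As a check, consider the photon cone, where the swept azimuth is $L/j_c$. For $r_S=r_O\gg r_0\gg M$, the leading terms of (\ref{lens}) are $\pi+2w_0-2w_O/w_0$, and we obtain
\begin{equation}
\frac{L}{j_c}-\pi\approx\frac{4M}{r_0}-\frac{2r_0}{r_O}-2\alpha^2Mr_0\left(1-\frac{r_0}{r_O}\right).
\end{equation}
These are the corresponding terms of the weak deflection angle in \cite{BNK}. As $r_0\to r_c$, the right-hand side of (\ref{lens}) diverges like $-2\ln(r_0/r_c-1)$. The coefficient of the logarithm in the azimuth is thus
\begin{equation}
\frac{2}{\sqrt\tau\,j_c}=\frac{3\sqrt6\,\rho_c}{(3+\rho_c)\sqrt{3-\rho_c}},\qquad\rho_c=\frac{r_c}{2M},
\end{equation}
which is the coefficient $\mathfrak h_2$ of \cite{BNK}.

For a general ray with $r_O,r_S>r_c$, we can use the result of Bozza and Scarpetta \cite{BS}. It states that a Schwarzschild ray sweeping an angle $\psi\to\infty$ between $w_O$ and $w_S$ has
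\begin{equation}
\frac4{27}-(w_0^2-w_0^3)=64\,Z(w_O)Z(w_S)\,e^{-\psi}\,[1+o(1)],\qquad Z(w)=\frac{\sqrt3-\sqrt{1+3w}}{\sqrt3+\sqrt{1+3w}} .
\end{equation}
By (\ref{radial}) and (\ref{binet}), the image associated to any geodesic of length $L\to\infty$ therefore appears at the angle (\ref{Theta}) with
\begin{equation}\label{strong}
\frac1{b^2}=\frac{\tau^3}{27M^2}-\alpha^2j_c^2-\frac\Lambda3-\frac{16\tau^3}{M^2}Z(w_O)Z(w_S)\,e^{-\sqrt\tau L}\,[1+o(1)] .
\end{equation}

We now count the images of a source with $|x_S|<1$. The order $n$ of an image is the number of turning points of $x$ along its ray. Every ray from the source has $|j|\leq j_m$, where $j_m^2=\min\{G(x_O),G(x_S)\}$. Let $N_n$ be the number of images of order $n\geq1$ with $0<|j|<j_m$. Unless $x_O=x_S=x_c$, the excluded values of $j$ occur only for countably many $\varphi_S$.

Fix $n$ and $\eta$, and take $x_1=x_O$, $x_2=x_S$ in (\ref{L}). For $0<j<j_m$, the geodesic sweeps the azimuth $\Delta(j)=\int j\,|dx|/(Gv)$. The action $W=\int v\,|dx|/G$ satisfies $L=W+j\Delta$. It also satisfies $W_j=-\Delta$, because its integrand vanishes at the turning points. Hence, $L_j=j\Delta_j$. The same argument applies to the azimuth $\Phi(j)$ swept in one full period, and we obtain
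\begin{equation}\label{Delta}
\Delta_j=-2L_\varepsilon,\qquad \Phi_j=-2T_\varepsilon<0 .
\end{equation}
As $j\to0^+$, the integral for $\Phi$ concentrates at the zeros $x=\pm1$ of $G$, which contribute $2\pi/|G'(\pm1)|=\pi/(1\pm a)$. Therefore,
\begin{equation}\label{Phi}
\Phi(j)=\Phi_0-2\int_0^jT_\varepsilon(j_c^2-\sigma^2)\,d\sigma,\qquad \Phi_0=\frac{2\pi}{1-a^2}.
\end{equation}

By (D) and (\ref{Delta}), the interval $(0,j_m)$ splits into at most three intervals on which $\Delta$ is strictly monotone, and $\Delta$ increases on at most one of them. A geodesic with $n$ turning points consists of $n-1$ complete half-periods and two incomplete ones, so that
\begin{equation}
\left|\Delta(j)-\frac n2\Phi(j)\right|<\frac{\Phi(j)}{2}<\frac{\Phi_0}2 .
\end{equation}
It follows that the net decrease of $\Delta$ over $(0,j_m)$ differs from $n[\Phi_0-\Phi(j_m)]/2$ by at most $\Phi_0$. Since $\Phi$ decreases, it also follows that $\Delta$ gains at most $\Phi_0$ on the interval where it increases. The total variation of $\Delta$ is the net decrease plus twice this gain. Thus it differs from $n[\Phi_0-\Phi(j_m)]/2$ by at most $3\Phi_0$.

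By Theorem 1, the images with $\pm j>0$ correspond to the solutions of $\Delta(|j|)\equiv\pm\varphi_S$ modulo $2\pi k$. On each interval of monotonicity, the number of solutions differs by at most one from the variation of $\Delta$ divided by $2\pi k$. Summing over these intervals and over the four choices of $\eta$ and $\mathrm{sign}\,j$, and using $\Phi_0/(2\pi k)=1/(1-a)$, we obtain the following count.

\medskip
\noindent{\bf Theorem 3.} {\it For any observer and source off the axis in the static region, and for every $n\geq1$, the number $N_n$ does not depend on $\Lambda$, $r_O$ or $r_S$, and it satisfies}
\begin{equation}\label{count}
|N_n-\nu n|\leq12+\frac{12}{1-a},\qquad \nu=\frac{2(1+a)}{\pi}\int_0^{j_m}T_\varepsilon(j_c^2-\sigma^2)\,d\sigma\ \geq\ \frac{15(1+a)a^2j_m}{4\tau^{7/2}} .
\end{equation}

\medskip
\noindent The lower bound on $\nu$ is the inequality $T_\varepsilon\geq T_\varepsilon(0)$, which follows from (\ref{T}). For small acceleration,
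\begin{equation}\label{nusmall}
\nu=15\,\alpha^2M^2\min\{\sin\vartheta_O,\sin\vartheta_S\}+\mathcal O(a^3).
\end{equation}
The slope vanishes as $\alpha\to0$, as it must, since a generic source in the Schwarzschild-de Sitter metric has a bounded number of images of each order.

In the configuration of \cite{BNK} we have $x_O=x_S=x_c$. Then $j_m=j_c$ and $\Phi(j_c)=T(0)/j_c$, so the slope is elementary,
\begin{equation}\label{nucone}
\nu=\frac{2}{1-a}-\frac{2(1+a)}{\sqrt\tau\,j_c}.
\end{equation}
Its expansion begins with $15a^2/4$, in agreement with (\ref{nusmall}), which checks (\ref{T}) against (\ref{Phi}). The rays which stay on the cone have lengths $j_c|\varphi_S+2\pi kl|$ with $l\in\mathbb Z$, so the number of those with length at most $L$ grows linearly in $L$. On the other hand, a ray of order $n$ has length between $(n-1)T(0)/2$ and $(n+1)T(j_c^2)/2$. By (\ref{count}), the number of all rays with length at most $L$ is thus of order $L^2$, and the fraction lying on the cone tends to zero like $1/L$.

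\section{Conclusions}
The lens problem for the $C$-metric with $\Lambda\geq0$ separates into a Schwarzschild radial problem, which always has exactly one solution, and a geodesic problem on a surface of revolution. The representation (\ref{J}), whose density changes sign at most once, controls the second problem for all admissible accelerations. It gives the exact number of cusps on every caustic, excludes all higher singularities, and determines the number of images of each order up to a bounded error. The cosmological constant affects neither the angular position of the caustics nor the number of images. It changes the apparent positions of the images only through $V(u_O)$ in (\ref{Theta}).

For $\alpha M\ll1$, the cusps of the higher odd caustics and the linear growth of $N_n$ appear only at orders of size $(\alpha M)^{-1}$ and $(\alpha M)^{-2}$, respectively. By (\ref{strong}), such images lie exponentially close to the edge of the shadow. The cycloidal caustic in (\ref{shapes}), however, is already present at $n=1$ and at first order in $\alpha M$. Our proof uses that $G$ is cubic, so it does not cover charged or rotating accelerating black holes.

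\end{document}
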